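\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Sharp convergence of the splitting method]
{Sharp convergence of the splitting method for the nonlinear Schr\"odinger equation with initial data in $H^s$, $0\le s\le 2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Ignat's frequency localized splitting scheme $Z_\tau$ for
$$
\partial_t u=i\Delta u+i\lambda|u|^pu,\qquad u(x,0)=\phi(x),\qquad x\in\R^d,\quad\lambda=\pm1 .
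$$
Choi and Koh obtained the order $1/2$ in $L^2$ for data in $H^1$ and a range of energy-subcritical powers. We prove the optimal order $s/2$ for solutions in $H^s$, for all $d\ge1$, $0\le s\le2$ and $p>0$ with $(d-2s)p\le4$. This includes the critical powers and energy-supercritical ones. For $p>4/d$ and $(d-2s)p<4$, we show that the estimate is uniform in time if and only if the solution scatters.
\end{abstract}
\maketitle

\section{Introduction}

This paper deals with the time discretization of the Cauchy problem
\begin{equation}\label{nls}
\left\{\begin{array}{l}
\partial_tu=i\Delta u+i\lambda|u|^pu,\quad (x,t)\in\R^d\times[0,\infty),\\
u(x,0)=\phi(x),
\end{array}\right.
\end{equation}
where $p>0$ and $\lambda\in\{-1,1\}$. The two terms on the right generate the explicit flows
$$
S(t)\phi=e^{it\Delta}\phi,\qquad N(t)\phi=\exp(it\lambda|\phi|^p)\phi,
$$
and a splitting method alternates them with a time step $\tau\in(0,1)$. For smooth data, such methods were analyzed by Besse, Bid\'egaray and Descombes \cite{BBD} and by Lubich \cite{L}. To make Strichartz estimates available in discrete time, Ignat \cite{I} added a frequency cut-off:
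\begin{equation}\label{scheme}
Z_\tau(n\tau)=\big(S(\tau)\Pi_\tau N(\tau)\big)^n\Pi_\tau\phi,\qquad
\widehat{\Pi_\tau\phi}(\xi)=\chi(\tau^{1/2}\xi)\widehat\phi(\xi).
\end{equation}
For us, $\chi:\R^d\to[0,1]$ is any measurable function equal to $1$ on $B(0,1)$ and to $0$ outside $B(0,2)$. Thus both smooth and sharp cut-offs are allowed. We write
$$
\cE_T(\tau)=\sup_{0\le n\tau\le T}\|Z_\tau(n\tau)-u(n\tau)\|_{L^2},\qquad 0<T\le\infty .
$$
Let $p_d=\frac4{d-2}$ if $d\ge3$ and $p_d=\infty$ if $d\le2$. The earlier results closest to ours are the following, where $T<\infty$.
\begin{itemize}
\item (Ignat \cite{I}, Carles \cite{Car}) If $\phi\in H^2$, then $\cE_T(\tau)=O(\tau)$. This is proved in \cite{I} for $d\le3$ and $1\le p<\frac4d$, and in \cite{Car}, where potentials are allowed, for $1\le p<p_d$.
\item (Choi and Koh \cite{ChK}) If $\phi\in H^1$, then $\cE_T(\tau)=O(\tau^{1/2})$, provided that $0<p<\frac4d$, or that $d\le5$ and $1\le p<p_d$.
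\item (Choi, Kim and Koh \cite{CKK}) If $\phi\in L^2$, $d\le3$ and $0<p<\frac4d$, then $\cE_T(\tau)\to0$. A quantitative bound is given for radial data.
\item (Carles and Su \cite{CS}) If $\phi\in H^1$, $x\phi\in L^2$, $\lambda=-1$, $d\le5$, $p>1$ and $\frac4d\le p<p_d$, then $\cE_\infty(\tau)=O(\tau^{1/2})$.
\end{itemize}
Fractional orders for the cubic equation on the circle are due to Ostermann, Rousset and Schratz \cite{ORS}. A scaling-critical problem, the energy-critical wave equation, was treated by Ruff and Schnaubelt \cite{RS}.

Our goal is to extend the theorem of Choi and Koh to every regularity between $L^2$ and $H^2$ and every power that scaling permits, and to decide when it holds uniformly in time. Put
$$
a=\max\Big\{p,\frac4d\Big\},\qquad \sigma=\frac d2-\frac2a,\qquad \rho=\frac{2(d+2)}d,\qquad m=\frac{a(d+2)}2 .
$$
Then $m\ge\rho$, and $\sigma$ is the positive part of the critical Sobolev index. For $s\ge0$, the condition $s\ge\sigma$ is the same as $(d-2s)p\le4$. An \emph{$H^s$ solution} on $[0,T]$ is a function $u\in C([0,T];H^s)$ that belongs to $(L^\rho\cap L^m)(\R^d\times[0,T])$ and satisfies
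$$
u(t)=S(t)\phi+i\lambda\int_0^tS(t-t')|u|^pu(t')\,dt' .
$$
If $s\ge\sigma$, the integrability follows by Sobolev embedding from the Strichartz bounds of the local theory in $H^s$, for which we refer to \cite{Ca,P,CFH}. An $H^s$ solution is \emph{global} if it is one on every $[0,T]$. We set
$$
\|u\|_{X(T)}=\sup_{0\le t\le T}\|u(t)\|_{L^{ad/2}}+\|u\|_{L^m(\R^d\times[0,T])},
$$
and recall that $H^\sigma\subset L^{ad/2}$. For $p\ge\frac4d$, we say that a global solution \emph{scatters} if $\|u\|_{X(\infty)}<\infty$. In that case $S(-t)u(t)$ has a limit in $L^2$ as $t\to\infty$, by \eqref{u-bound} below and the Strichartz estimates.

\begin{thm}\label{thm-main}
Let $d\ge1$, $0\le s\le2$, $p>0$ and $(d-2s)p\le4$. If $u$ is an $H^s$ solution on $[0,T]$, then there is a constant $C$, independent of $\tau$, such that
$$
\max_{0\le n\tau\le T}\|Z_\tau(n\tau)-u(n\tau)\|_{L^2}\le C\tau^{s/2}\qquad\text{for all }\tau\in(0,1).
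$$
If $s<2$, then moreover $\cE_T(\tau)=o(\tau^{s/2})$ and $\sup_{n\tau\le T}\|Z_\tau(n\tau)-u(n\tau)\|_{H^s}\to0$ as $\tau\to0$. All of this holds with $T=\infty$ if $p\ge\frac4d$ and $u$ scatters.
\end{thm}

For $s=2$ and $d\le4$ there is no restriction on $p$. The second theorem shows that scattering is also necessary for the uniform estimate.

\begin{thm}\label{thm-iff}
Let $p>\frac4d$ and $(d-4)p<4$, so that $0<\sigma<2$. Let $u$ be a global $H^\sigma$ solution.
\begin{enumerate}
\item If $\phi\in H^s$ with $\sigma<s\le2$, then $\cE_\infty(\tau)=O(\tau^{s/2})$ if and only if $u$ scatters.
\item In general, $u$ scatters if and only if it is bounded in $H^\sigma$ and $\cE_\infty(\tau)=o(\tau^{\sigma/2})$.
\item In the energy-critical case $\sigma=1$, $u$ scatters if and only if $\cE_\infty(\tau)=o(\tau^{1/2})$.
\end{enumerate}
\end{thm}

To compare these results with \cite{ChK,CS}, we recall the theory in $H^1$. A pair $(q,r)$ is called admissible if $2<q\le\infty$, $2\le r<\infty$ and $\frac2q+\frac dr=\frac d2$.

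\begin{theoremalpha}\label{thm-A}
Let $(d-2)p\le4$ and $\phi\in H^1$. Then \eqref{nls} has a unique maximal solution $u\in C([0,T_{max});H^1)$. It conserves mass and energy, and it lies in $L^q(0,T;W^{1,r})$ for all admissible $(q,r)$ and $T<T_{max}$ \cite{Ca}. If $\lambda=-1$ and $p\ge\frac4d$, then $T_{max}=\infty$ and $u\in L^q(0,\infty;W^{1,r})$ \cite{GV,Na,D,CKSTT,RV,V}.
\end{theoremalpha}

Hence the case $s=1$ of Theorem \ref{thm-main} removes the conditions $d\le5$ and $p\ge1$ from \cite{ChK} and adds the endpoint $p=p_d$. It also removes the weight from the error estimate of \cite{CS}, in a setting proposed at the end of the introduction of that paper.

Theorem \ref{thm-main} is a consequence of a bound in terms of the initial data. Let $\kappa=1$ if $p<\frac4d$ and $\kappa=0$ otherwise, with the convention $0\cdot\infty=0$, and put
$$
\omega_\tau(\phi)=\big\|\min\{1,\tau|\xi|^2\}\,\widehat\phi\,\big\|_{L^2}+\kappa\tau\|\phi\|_{L^2}.
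$$

\begin{thm}\label{thm-omega}
Let $\sigma\le2$ and $0<T\le\infty$, and let $u$ be an $H^\sigma$ solution with
\begin{equation}\label{hyp}
\kappa T+\|u\|_{X(T)}\le M.
\end{equation}
There are $c_0,C_0>0$, depending only on $d$, $p$ and $M$, such that
\begin{equation}\label{key}
\cE_T(\tau)\le C_0\,\omega_\tau(\phi)
\end{equation}
for all sufficiently small $\tau$. Moreover, \eqref{key} holds for every $\tau\in(0,1)$ such that $\omega_\tau(\phi)\le c_0\tau^{\sigma/2}$, and for every $\tau\in(0,1)$ if $p\le\frac4d$.
\end{thm}

\begin{rem}
The term $n=0$ gives $\cE_T(\tau)\ge\|\widehat\phi\|_{L^2(|\xi|>2\tau^{-1/2})}$, so the exponent $s/2$ cannot be increased. Together with \eqref{key}, this shows for $\sigma<s<2$ that $\cE_T(\tau)=O(\tau^{s/2})$ exactly when $\phi\in B^s_{2,\infty}$.

If $p\le\frac4d$ and $(\log(2+|\xi|))^\beta\widehat\phi\in L^2$ with $\beta>0$, then \eqref{key} gives $\cE_T(\tau)=O(|\log\tau|^{-\beta})$. The weaker bound $O(|\log\tau|^{-\beta/2})$ was left open in \cite{CKK}.
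\end{rem}

Theorem \ref{thm-iff} rests on the fact that the scheme always disperses, whatever $u$ does.

\begin{thm}\label{thm-decay}
For all $d\ge1$, $p>0$, $\lambda=\pm1$, $\tau>0$ and $\phi\in L^2$, we have $\|Z_\tau(n\tau)\|_{L^\infty}\to0$ as $n\to\infty$.
\end{thm}

In particular, $\cE_\infty(\tau)\ge\|\phi\|_{L^2}$ for every $\tau$ if $u$ is a standing wave. The failure of uniform estimates for standing waves was expected in \cite{CS}.

\begin{rem}
Two questions are not settled here. If $s>\sigma$ or $\sigma=0$, the constant in Theorem \ref{thm-main} depends only on $d,p,s,M$ and $\|\phi\|_{H^s}$. If $s=\sigma>0$, our constant depends on the solution itself, and we do not know whether this is necessary. Also, Theorem \ref{thm-iff} does not cover $\sigma=0$ or $\sigma=2$.
\end{rem}

The proof in \cite{ChK} first establishes the $H^1$ stability of $Z_\tau$. For $p\ge\frac4d$ this is done by approximation with $H^2$ solutions, which is where $p\ge1$ enters. We estimate the error only at the level of $L^2$, and we differentiate the nonlinearity only once. Time increments of $u$ are controlled by the invariance of \eqref{nls} under time translations, and spatial regularity is then read from the equation. This is a finite difference form of Kato's method \cite{K}; see Pecher \cite{P} for its use at fractional regularity. The quadrature error is treated by summation by parts, a familiar device that Bao, Ma and Wang \cite{BMW} applied to rough nonlinearities. Finally, an error with frequencies $O(\tau^{-1/2})$ and size $o(\tau^{\sigma/2})$ is small in the critical norm, which gives stability.

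Section \ref{sec-pre} collects the linear and pointwise estimates. Section \ref{sec-reg} concerns the regularity of $u$. We prove \eqref{key} for $\sigma<2$ in Section \ref{sec-conv}. Section \ref{sec-end} treats $\sigma=2$ and derives Theorem \ref{thm-main}. Theorems \ref{thm-decay} and \ref{thm-iff} are proved in Section \ref{sec-large}.

\medskip
\noindent\textbf{Notations}
\begin{itemize}
\item $\|\cdot\|_r$ is the norm of $L^r(\R^d)$, and the Fourier transform is unitary.
\item For a time interval $I$, we write $L^r(I)$ for $L^r(\R^d\times I)$, and
$$
\cS(I)=L^\infty(I;L^2)\cap L^\rho(I),\qquad \cN(I)=L^1(I;L^2)+L^{\rho'}(I).
$$
\item A sequence $(f_n)$ is identified with the function equal to $f_n$ on $[n,n+1)$, and a set $I$ of integers with the union of the corresponding intervals. Thus the same symbols denote the discrete norms. We omit $I$ when it is the whole range of indices.
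\item We put $\gamma=\frac{d+2}2$, so that $m=a\gamma$ and $\frac1{\rho'}=\frac1\gamma+\frac1\rho$.
\item In Sections \ref{sec-pre}--\ref{sec-end}, constants implied by $\lesssim$ depend only on $d$, $p$ and $M$.
\item $P_K$, $K=1,2,4,\dots$, are smooth Littlewood--Paley multipliers with sum $1$. For $K\ge2$, the symbol of $P_K$ is supported in $K/2\le|\xi|\le2K$.
\end{itemize}

\section{Preliminary lemmas}\label{sec-pre}

We first normalize the time step. Replace $u$ by $\tau^{1/a}u(\tau^{1/2}x,\tau t)$, rescale $Z_\tau$ in the same way, and replace $T$ by $T/\tau$. The norm $X(T)$ is unchanged, and the $L^2$ and $\cS$ norms are multiplied by $\tau^{-\sigma/2}$. Put
$$
g(z)=\lambda\tau^{1-p/a}|z|^p,\qquad F(z)=g(z)z,\qquad G(z)=(e^{ig(z)}-1)z,\qquad\eps=\kappa\tau .
$$
With $\Pi=\Pi_1$ and $L=S(1)\Pi$, the equation and the scheme become
\begin{equation}\label{unit}
\partial_tu=i\Delta u+iF(u),\qquad Z_n=L^n\Pi\phi+\sum_{k=0}^{n-1}L^{n-k}G(Z_k).
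\end{equation}
The hypothesis \eqref{hyp} reads $\eps T+\|u\|_{X(T)}\le M$, and the number $\tau^{-\sigma/2}\omega_\tau(\phi)$ becomes
$$
\omega:=\big\|\min\{1,|\xi|^2\}\widehat\phi\,\big\|_2+\eps\|\phi\|_2 .
$$
We use these variables in Sections \ref{sec-pre}--\ref{sec-end} unless we say otherwise.

\begin{lem}
For $z,z'\in\mathbb C$, we have $|g(z)|\le\eps+|z|^a$ and
\begin{align}
|F(z)-F(z')|+|G(z)-G(z')|&\lesssim(\eps+|z|^a+|z'|^a)|z-z'|,\label{lip}\\
|G(z)-iF(z)|&\le(\eps+|z|^a)|F(z)|,\label{taylor}\\
|F(z)|&\lesssim\eps|z|+|z'|^{a+1}+|z|^a|z-z'|.\label{split}
\end{align}
\end{lem}

\begin{proof}
The bound on $g$ is Young's inequality. The maps $F$ and $G$ are $C^1$, with differentials bounded by $(p+1)|g|$, which gives \eqref{lip}. Taylor's formula gives \eqref{taylor}. For \eqref{split}, note that $|z|\le2|z'|$ or $|z|\le2|z-z'|$.
\end{proof}

If $|f|\le f_1+f_2$ with $f_1,f_2\ge0$, then $f$ is a sum of two functions bounded in modulus by $f_1$ and $f_2$. We use this without comment. For example, H\"older's inequality shows that
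\begin{equation}\label{holder}
|f|\le(\eps'+V)|z|\quad\Longrightarrow\quad
\|f\|_{\cN(I)}\le\big(\eps'|I|+\|V\|_{L^\gamma(I)}\big)\|z\|_{\cS(I)}
\end{equation}
for any constant $\eps'\ge0$ and function $V\ge0$.

\begin{lem}
If $f\in L^2$ has compactly supported Fourier transform, then
\begin{align}
\big\||f|^{a+1}\big\|_r&\lesssim\|f\|_{ad/2}^a\|\Delta f\|_r\qquad(r=2,\rho),\label{gn1}\\
\big\||f|^{a+1}\big\|_\rho&\lesssim\|f\|_{ad/2}^{3a/4}\|f\|_m^{a/4}\|\Delta f\|_2^{1/d}\|\Delta f\|_\rho^{1-1/d}.\label{gn2}
\end{align}
\end{lem}

\begin{proof}
The Gagliardo--Nirenberg inequality \cite{Ni}, with interpolation parameter $\frac1{a+1}$, gives
$$
\big\||f|^{a+1}\big\|_r\lesssim\|f\|_b^a\|\Delta f\|_c,\qquad \frac1r=\frac ab+\frac1c-\frac2d,\quad 1<b,c,r<\infty .
$$
For \eqref{gn1}, take $b=\frac{ad}2$ and $c=r$. For \eqref{gn2}, take $\frac1b=\frac34\cdot\frac2{ad}+\frac1{4m}$ and $\frac1c=\frac1{2d}+(1-\frac1d)\frac1\rho$, and apply H\"older's inequality to both factors.
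\end{proof}

The Strichartz estimates (see \cite{Ca}) state that, for $I=[t_0,t_1]$,
\begin{equation}\label{str}
\Big\|S(t-t_0)f+\int_{t_0}^tS(t-t')h(t')\,dt'\Big\|_{\cS(I)}\le C_d\big(\|f\|_2+\|h\|_{\cN(I)}\big).
\end{equation}
Their discrete versions in \cite{I,ChK} concern $S(n)\Pi$. Unless $\Pi$ is a projection, this differs from the operator $L^n=S(n)\Pi^n$ in \eqref{unit}. We handle the powers of $\Pi$ with the following result.

\begin{thm}[Christ and Kiselev {\cite[Theorem 1.1]{CK}}]\label{thm-CK}
Let $U:L^{q}(Y)\to L^{r}(Y')$ be bounded and linear, with $1\le q<r<\infty$, and let $Y_0\subset Y_1\subset\cdots$ be measurable subsets of $Y$. Then
$$
\Big\|\sup_j|U(1_{Y_j}f)|\Big\|_{L^r}\le C_{q,r}\|U\|\,\|f\|_{L^q}.
$$
\end{thm}

\begin{lem}\label{lem-str}
Let $f\in L^2$ with $\widehat f=0$ outside $B(0,2)$, and let $B$ be a Fourier multiplier with bounded symbol. Then, on $n\ge0$,
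$$
\|L^nf\|_{\cS}\le C_d\|f\|_2,\qquad
\Big\|\sum_{k=0}^{n-1}L^{n-k}Bh_k\Big\|_{\cS}\le C_d\|B\|_{L^2\to L^2}\|h\|_{\cN}.
$$
\end{lem}

\begin{proof}
Let $Q$ have a real symbol in $C_c^\infty$ equal to $1$ on $B(0,2)$. The operator $QS(t)Q$ maps $L^1$ to $L^\infty$ with norm $O((1+|t|)^{-d/2})$, and hence $L^{\rho'}$ to $L^\rho$ with norm $O((1+|t|)^{-2/\rho})$. As in \cite{I}, the $TT^*$ argument and the discrete Hardy--Littlewood--Sobolev inequality show that
$$
U:\widehat f\mapsto (S(n)Qf)_{n\in\mathbb Z}
$$
is bounded from $L^2$ to $L^\rho(\R^d\times\mathbb Z)$. For fixed $y\in(0,1)$, the sets $\{\chi^j\le y\}$ increase with $j$. Since $\chi^n=1-\int_0^11_{\{\chi^n\le y\}}dy$, we have
$$
|S(\pm n)\Pi^nf|\le|U\widehat f|(\pm n)+\int_0^1\sup_j\big|U(1_{\{\chi^j\le y\}}\widehat f\,)\big|(\pm n)\,dy .
$$
Theorem \ref{thm-CK} gives the first estimate, both for $L$ and for $L^*$.

Let $\Gamma h(n)$ be the sum in the second estimate, and assume $\|B\|_{L^2\to L^2}\le1$. By Minkowski's inequality, $\Gamma$ is bounded from $\ell^1L^2$ to $\cS$. By duality, it is bounded from $\ell^{\rho'}L^{\rho'}$ to $\ell^\infty L^2$.

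For the remaining bound we use the bisection argument of \cite{CK}. Restrict all indices to a finite interval, and let $\Lambda<\infty$ be the norm of $\Gamma:\ell^{\rho'}L^{\rho'}\to\ell^\rho L^\rho$. Given $h$ of norm one, choose $j$ so that $h^-=1_{k<j}h$ and $h^+=1_{k>j}h$ have norms at most $2^{-1/\rho'}$. Then
$$
\Gamma h(n)=\Gamma h^-(n)\quad(n\le j),\qquad
\Gamma h(n)=\Gamma h^+(n)+L^{n-j-1}\Gamma h(j+1)\quad(n>j).
$$
The bounds already proved give $\Lambda\le2^{1/\rho-1/\rho'}\Lambda+C_d$. Since $\rho>\rho'$, this bounds $\Lambda$ independently of the interval.
\end{proof}

\begin{lem}\label{lem-gron}
Let $\eps'|I|+\|V\|_{L^\gamma(I)}\le M'$, and suppose that $|f|\le(\eps'+V)|z|$ on $I$. Assume that $\|z\|_{\cS}<\infty$ and that one of the following holds:
\begin{enumerate}
\item $I=[t_0,t_1]$ and $z(t)=b(t)+\int_{t_0}^tS(t-t')f(t')\,dt'$ on $I$;
\item $I=\{0,\dots,n'-1\}$ and $z_n=b_n+\sum_{k<n}L^{n-k}f_k$ for $0\le n\le n'$.
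\end{enumerate}
Then $\|z\|_{\cS}\le C(d,M')\|b\|_{\cS}$. The norms are taken over $I$ in case (1) and over $\{0,\dots,n'\}$ in case (2).
\end{lem}

\begin{proof}
Consider (2). Given $\eta>0$, we can choose indices $-1=n_0<n_1<\dots<n_J=n'$, with $J\le C(d,M',\eta)$, such that
$$
\sum_{n_j<k<n_{j+1}}\big(\eps'+\|V_k\|_\gamma^\gamma\big)\le\eta .
$$
Let $\Lambda_j=\|z\|_{\cS(\{0,\dots,n_j\})}$, with $\Lambda_0=0$. Lemma \ref{lem-str} and \eqref{holder} give
$$
\Lambda_{j+1}\le\|b\|_{\cS}+C_dM'\Lambda_j+C_d(\eta+\eta^{1/\gamma})\Lambda_{j+1}.
$$
Take $\eta$ small and iterate. In case (1), divide $I$ into subintervals in the same way and use \eqref{str}.
\end{proof}

\section{Regularity of $u$ at the scale of one time step}\label{sec-reg}

In this section we assume \eqref{hyp} with $T<\infty$. No smallness of $\omega$ is needed. Lemma \ref{lem-gron} with $z=u$ gives
\begin{equation}\label{u-bound}
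\|u\|_{\cS([0,T])}\lesssim\|\phi\|_2,\qquad\text{and so}\qquad\eps\|u\|_{\cS([0,T])}\lesssim\omega .
\end{equation}
Fix a multiplier $P$ whose symbol lies in $C_c^\infty(B(0,1))$, takes values in $[0,1]$, and equals $1$ on $B(0,\frac12)$. Let $D=\Delta(1-\Delta)^{-1}$. Then $\|D\phi\|_2\le\omega$, and by Mikhlin's theorem
\begin{equation}\label{mult}
\|(1-P)f\|_r+\|\Delta Pf\|_r\lesssim\|Df\|_r\lesssim\|f\|_r\qquad(r=2,\rho).
\end{equation}

\begin{lem}\label{lem-cell}
If $J=[t_0,t_1]\subset[0,T]$ has length at most one, then
\begin{equation}\label{cell}
\|u-Pu(t_0)\|_{\cS(J)}\lesssim\|Du(t_0)\|_2+\omega .
\end{equation}
Moreover, for $0\le h\le\min\{1,T\}$,
\begin{equation}\label{incr}
\|u(\cdot+h)-u\|_{\cS([0,T-h])}\lesssim\omega .
\end{equation}
\end{lem}

\begin{proof}
Let $\zeta=Pu(t_0)$, a function independent of time. Then $z=u-\zeta$ satisfies
$$
z(t)=S(t-t_0)(1-P)u(t_0)+i\int_{t_0}^tS(t-t')\big(\Delta\zeta+F(u(t'))\big)\,dt' .
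$$
By \eqref{split}, $F(u)=f+\tilde f$ with $|f|\lesssim|u|^a|z|$ and $|\tilde f|\lesssim\eps|u|+|\zeta|^{a+1}$. By \eqref{gn1}, \eqref{u-bound} and \eqref{mult},
$$
\|(1-P)u(t_0)\|_2+\|\Delta\zeta+\tilde f\|_{L^1(J;L^2)}\lesssim\|Du(t_0)\|_2+\omega .
$$
So \eqref{cell} follows from \eqref{str} and Lemma \ref{lem-gron}. With $t_0=0$, it gives $\|u(h)-\phi\|_2\lesssim\omega$. Since $u(\cdot+h)$ solves the same equation as $u$, \eqref{lip} and Lemma \ref{lem-gron} yield \eqref{incr}.
\end{proof}

Assume now that $n_*=\lfloor T\rfloor\ge1$, and let $\theta(t)=6t(1-t)$. For $0\le n<n_*$, put
$$
J_n=[n,n+1],\qquad\alpha_n=\|u\|_{L^m(J_n)},\qquad
\tilde u_n=\int_0^1\theta(t)u(n+t)\,dt,\qquad w_n=P\tilde u_n .
$$
The scheme will be compared with $w_n$. Because of the averaging in time,
\begin{equation}\label{w-crit}
\|w_n\|_{ad/2}\lesssim1,\qquad\|w_n\|_m\lesssim\alpha_n,\qquad\sum_n\alpha_n^m\le M^m .
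\end{equation}

\begin{prop}\label{prop-reg}
We have $\|(1-P)u(n)\|_2\lesssim\omega$ for $0\le n\le n_*$, and
$$
\|u-w\|_{\cS}+\|\Delta w\|_{\cS}+\|F(w)\|_{\cS}+\|w_n-w_{n-1}\|_{\cS}+\|Pu(n)-w_n\|_{\cS}\lesssim\omega .
$$
The norms are taken over $0\le n<n_*$, with $n\ge1$ in the fourth one.
\end{prop}

\begin{proof}
Put $y_n=D\tilde u_n$ and $H_n=|w_n|^{a+1}$. The main task is to show that $\|y\|_{\cS}\lesssim\omega$. This norm is finite by \eqref{u-bound}.

\smallskip
\noindent\textbf{Step 1.} For $t\in J_n$, we have $\|u(t)-\tilde u_n\|_r\lesssim\int_{J_n}\|u(t)-u(t')\|_r\,dt'$. Hence \eqref{incr}, H\"older's inequality and Fubini's theorem give
\begin{equation}\label{osc}
\|u-\tilde u\|_{\cS}+\|w_n-w_{n-1}\|_{\cS}\lesssim\omega .
\end{equation}
By \eqref{mult}, \eqref{gn1} and \eqref{osc}, for any set $I$ of indices,
\begin{equation}\label{by-y}
\|\Delta w\|_{\cS(I)}+\|H\|_{\cS(I)}\lesssim\|y\|_{\cS(I)},\qquad
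\|u-w\|_{\cS(I)}\lesssim\omega+\|y\|_{\cS(I)} .
\end{equation}
Set $y_{-1}=0$. Since $u$ is continuous in $L^2$, \eqref{osc} also gives
\begin{equation}\label{Du}
\|Du(n)\|_2\lesssim\omega+\|y_{n-1}\|_2\qquad(0\le n\le n_*).
\end{equation}
Writing $y_n=D(\tilde u_n-Pu(n))+PDu(n)$ and using \eqref{cell} on $J_n$, we obtain
\begin{equation}\label{one}
\|y_n\|_2+\|y_n\|_\rho\lesssim\omega+\|y_{n-1}\|_2\qquad(0\le n<n_*).
\end{equation}

\smallskip
\noindent\textbf{Step 2.} Multiply the equation by $\theta(t-n)$ and integrate over $J_n$. Since $\theta(0)=\theta(1)=0$,
\begin{equation}\label{elliptic}
\Delta\tilde u_n=i\int_0^1\theta'(t)\big(u(n+t)-\tilde u_n\big)\,dt-\int_0^1\theta(t)F(u(n+t))\,dt .
\end{equation}
Let $R$ be $P$ or $(1-\Delta)^{-1}$, and let $r\in\{2,\rho\}$. Then $R$ is bounded on $L^r$. It is also bounded from $L^{\rho'}$ to $L^r$, because $0<\frac1{\rho'}-\frac1r<\frac2d$. So \eqref{split} with $z'=w_n$ gives
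\begin{equation}\label{RF}
\int_{J_n}\|RF(u)\|_r\,dt\lesssim\eps\int_{J_n}\|u\|_r\,dt+\|H_n\|_r+\alpha_n^a\|u-w_n\|_{L^\rho(J_n)} .
\end{equation}
Now let $I=\{n_0+1,\dots,n_1\}$, where $0\le n_0<n_1<n_*$, and suppose that $\sum_{n\in I}\alpha_n^m\le\eta^m\le1$. Apply $(1-\Delta)^{-1}$ to \eqref{elliptic}. By \eqref{u-bound}, \eqref{osc}, \eqref{by-y} and \eqref{RF},
\begin{equation}\label{y-H}
\|y\|_{\cS(I)}\lesssim\omega+\|H\|_{\cS(I)}+\eta^a\|y\|_{\cS(I)} .
\end{equation}

\smallskip
\noindent\textbf{Step 3.} We need a small factor in the bound for $H$. We use \eqref{gn2}, \eqref{w-crit} and H\"older's inequality in $n$, noting that $\frac a{4m}+(1-\frac1d)\frac1\rho=\frac1\rho$. This gives
$$
\|H\|_{L^\rho(I)}\lesssim\eta^{a/4}\|y\|_{\cS(I)} .
$$
Next, $|H_k-H_{k-1}|\lesssim(|w_k|^a+|w_{k-1}|^a)|w_k-w_{k-1}|$. By \eqref{w-crit} and \eqref{osc}, this sequence has norm $\lesssim\omega$ in $\ell^{\rho'}L^{\rho'}$. Therefore, for $n\in I$,
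$$
\|H_n\|_2^2-\|H_{n_0}\|_2^2=\sum_{k=n_0+1}^n\int(H_k-H_{k-1})(H_k+H_{k-1})\,dx
\lesssim\omega\big(\|H_{n_0}\|_\rho+\|H\|_{L^\rho(I)}\big).
$$
Inserting the last two estimates in \eqref{y-H} and using \eqref{by-y} at $n_0$, we find
$$
\|y\|_{\cS(I)}\lesssim\omega+\|y_{n_0}\|_2+\|y_{n_0}\|_\rho+\eta^{a/4}\|y\|_{\cS(I)} .
$$
Fix $\eta=\eta(d,p,M)$ so that the last term can be absorbed.

By \eqref{w-crit}, the set $\{0,\dots,n_*-1\}$ splits into at most $C(d,p,M)$ consecutive pieces, each of which is a single index or a set $I$ as above. On the single indices we use \eqref{one}. Induction over the pieces gives $\|y\|_{\cS}\lesssim\omega$.

By \eqref{u-bound}, \eqref{mult} and \eqref{osc}--\eqref{Du}, this proves all the estimates except the one for $Pu(n)-w_n$. For that one, we write
\begin{equation}\label{v-w}
\|Pu(n)-w_n\|_r\le\int_{J_n}\|\partial_tPu\|_r\,dt\le\int_{J_n}\big(\|P\Delta u\|_r+\|PF(u)\|_r\big)\,dt,
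\end{equation}
and use \eqref{RF} together with $\|P\Delta u\|_r\lesssim\|u-w_n\|_r+\|\Delta w_n\|_r$.
\end{proof}

\begin{cor}\label{cor-reg}
In the original variables, assume \eqref{hyp} with $T\le\infty$. Then $\|u\|_{\cS([0,T])}\lesssim\|\phi\|_2$, and $\|u(t)-u(t')\|_2\lesssim\omega_\tau(\phi)$ whenever $|t-t'|\le\tau<1$. If $\phi\in H^s$ with $0<s<2$, then
$$
\sum_KK^{2s}\|P_Ku\|_{\cS([0,T])}^2\le C(d,p,s,M)\|\phi\|_{H^s}^2 .
$$
\end{cor}

\begin{proof}
We may assume $T<\infty$. The first two bounds are \eqref{u-bound} and \eqref{incr}. Let $K\ge4$. If $\tau\ge4K^{-2}$, then $P_K$ annihilates the range of the rescaled operator $P$.

If $TK^2\ge4$, take $\tau=T/\lfloor TK^2/4\rfloor\in[4K^{-2},8K^{-2}]$ and use the bound for $u-w$ in Proposition \ref{prop-reg}. Otherwise, take $\tau=4K^{-2}$ and use \eqref{cell}. In both cases $\|P_Ku\|_{\cS([0,T])}\lesssim\omega_{K^{-2}}(\phi)$. It remains to note that $\sum_KK^{2s}\min\{1,|\xi|^2/K^2\}^2\le C_s|\xi|^{2s}$ and $\sum_KK^{2s-4}<\infty$.
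\end{proof}

\section{The $L^2$ convergence of $Z_\tau$ for $\sigma<2$}\label{sec-conv}

Our constants depend on $T$ only through $M$, so we may assume $T<\infty$. We may also assume $n_*\ge1$, since $\|Z_0-\phi\|_2\le\omega$. Put $w_{n_*}=Pu(n_*)$ and $e_n=Z_n-w_n$. By \eqref{unit}, for $0\le n\le n_*$,
\begin{equation}\label{error}
e_n=b_n+\sum_{k=0}^{n-1}L^{n-k}f_k,
\end{equation}
where
$$
f_k=G(Z_k)-G(w_k),\qquad b_n=L^n\Pi\phi+\sum_{k=0}^{n-1}L^{n-k}G(w_k)-w_n .
$$
The next two results hold for every $\sigma$.

\begin{prop}\label{prop-cons}
We have $\|b\|_{\cS}\lesssim\omega$.
\end{prop}

\begin{proof}
Since $L^jP=S(j)P$, the Duhamel formula gives
$$
Pu(n)=L^nP\phi+i\sum_{k=0}^{n-1}L^{n-k}\int_0^1S(-t)PF(u(k+t))\,dt .
$$
Put $F_k=F(w_k)$ and $A=\int_0^1S(-t)P\,dt$. Then
\begin{equation}\label{b-dec}
b_n=\big(Pu(n)-w_n\big)+L^n(\Pi-P)\phi+\sum_{k=0}^{n-1}L^{n-k}r_k+i\sum_{k=0}^{n-1}L^{n-k}(1-A)F_k,
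\end{equation}
where
$$
r_k=G(w_k)-iF_k+i\int_0^1S(-t)P\big(F_k-F(u(k+t))\big)\,dt .
$$
The kernels of $S(-t)P$, $0\le t\le1$, are bounded in $L^1$. So \eqref{lip}, \eqref{taylor}, \eqref{holder} and Proposition \ref{prop-reg} give
\begin{equation}\label{r-bound}
\|r\|_{\cN}\lesssim\|F(w)\|_{\cS}+\|u-w\|_{\cS}\lesssim\omega,\qquad\|F_k-F_{k-1}\|_{\cN}\lesssim\omega .
\end{equation}
Also $\|(\Pi-P)\phi\|_2\lesssim\omega$. By Proposition \ref{prop-reg} and Lemma \ref{lem-str}, the first three terms of \eqref{b-dec} have norm $\lesssim\omega$ in $\cS$.

For the last term, define the multiplier $B$ by $(1-L)B=L(1-A)$. Its symbol vanishes for $|\xi|>2$. For $1\le|\xi|\le2$, we have $|1-\chi(\xi)e^{-i|\xi|^2}|\ge\sin1$. Near the origin, the symbols of $1-A$ and $1-L$ are analytic functions of $|\xi|^2$ that vanish at $0$, the second one to first order. Hence the symbol of $B$ is bounded, and it is smooth in $B(0,1)$. Summation by parts gives, for $n\ge1$,
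\begin{equation}\label{sbp}
\sum_{k=0}^{n-1}L^{n-k}(1-A)F_k=BF_{n-1}-L^nBF_0-\sum_{k=1}^{n-1}L^{n-k}B(F_k-F_{k-1}).
\end{equation}
The last two terms have norm $\lesssim\omega$ in $\cS$, by Lemma \ref{lem-str}, \eqref{r-bound} and $\|F_0\|_2\lesssim\omega$.

For the first term, $\|BF_k\|_2\lesssim\omega$. Since $BP$ has a symbol in $C_c^\infty$, Bernstein's inequality gives
$$
\|BF_k\|_\rho\lesssim\|F_k\|_\rho+\|(1-P)F_k\|_2\lesssim\|F_k\|_\rho+\|\nabla F_k\|_2 .
$$
We have $|\nabla F_k|\le(p+1)|g(w_k)||\nabla w_k|$, and integration by parts yields
$$
-\operatorname{Re}\int g(w_k)^2\,\overline{w_k}\,\Delta w_k\,dx
=\int g(w_k)^2\Big(|\nabla w_k|^2+2p\big|\nabla|w_k|\big|^2\Big)\,dx .
$$
Consequently
\begin{equation}\label{gradF}
\|\nabla F_k\|_2^2\lesssim\int(\eps+|w_k|^a)|F_k||\Delta w_k|\,dx .
\end{equation}
By H\"older's inequality, $\sum_k\|\nabla F_k\|_2^2\lesssim\|F(w)\|_{\cS}\|\Delta w\|_{\cS}\lesssim\omega^2$. Since $\ell^2\subset\ell^\rho$, we get $\|BF_k\|_{\cS}\lesssim\omega$, as required.
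\end{proof}

Write $I_n=\{0,\dots,n\}$, with $I_{-1}=\emptyset$. If $\widehat{z_k}$ vanishes outside $B(0,2)$ for every $k$, then Bernstein's inequality and the inclusion $\ell^\rho\subset\ell^m$ give
\begin{equation}\label{bern}
\|z\|_{L^m(I_n)}\lesssim\|z\|_{\cS(I_n)} .
\end{equation}
This applies to $e$.

\begin{lem}\label{lem-boot}
Let $0\le n\le n_*$. If $\|e\|_{L^m(I_{n-1})}\le1$, then
$$
\|e\|_{\cS(I_n)}+\|Z_n-u(n)\|_2\lesssim\omega .
$$
\end{lem}

\begin{proof}
By \eqref{lip}, $|f_k|\lesssim(\eps+|w_k|^a+|e_k|^a)|e_k|$. The potential $|w|^a+|e|^a$ has norm $\lesssim1$ in $L^\gamma(I_{n-1})$. So Lemma \ref{lem-gron}, applied to \eqref{error}, and Proposition \ref{prop-cons} give the bound for $e$. The other bound follows from Proposition \ref{prop-reg}, because
$$
Z_n-u(n)=e_n+\big(w_n-Pu(n)\big)-(1-P)u(n).
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-omega} for $\sigma<2$]
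Let $\omega\le c_0$, with $c_0=c_0(d,p,M)$ small. By Lemma \ref{lem-boot} and \eqref{bern}, the bound $\|e\|_{L^m(I_{n-1})}\le1$ implies $\|e\|_{L^m(I_n)}\le1$. So the lemma applies to every $n\le n_*$. In the original variables, this proves \eqref{key} whenever $\omega_\tau(\phi)\le c_0\tau^{\sigma/2}$, for any value of $\sigma$.

By dominated convergence,
\begin{equation}\label{little-o}
\omega_\tau(\phi)=o(\tau^{s/2})\qquad\text{if }\phi\in H^s,\ 0\le s<2 .
\end{equation}
Thus, for $\sigma<2$, the condition holds for all small $\tau$.

Finally, let $p\le\frac4d$. Then $\sigma=0$ and $\frac{ad}2=2$. Since the scheme does not increase the $L^2$ norm, $\cE_T(\tau)\le2M$. This gives \eqref{key} also when $\omega_\tau(\phi)>c_0$.
\end{proof}

\section{The $L^2$ convergence of $Z_\tau$ for $\sigma=2$}\label{sec-end}

If $\sigma=2$, then $d\ge5$, $a=p=\frac4{d-4}$, $\eps=0$ and $m>\rho$. The rescaled quantity $\omega$ is bounded by the $H^2$ norm of the original datum, but it does not tend to zero with $\tau$. We obtain the required smallness from the $L^\infty$ norm instead.

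In this section the original solution is fixed. The symbols $O(1)$ and $o(1)$ refer to $\tau\to0$ and are uniform in all indices, including $n_*$. The number $\alpha_n$ is the $L^m$ norm of the original solution on a time interval of length $\tau$. Hence, also when $T=\infty$,
$$
\alpha:=\sup_n\alpha_n=o(1).
$$

\begin{lem}\label{lem-weak}
Let $\tilde B$ be a fixed multiplier with bounded symbol. If $\sum_k\|h_k\|_{\rho'}^{\rho'}=O(1)$ and $\sup_k\|h_k\|_{\rho'}=o(1)$, then
$$
\sup_n\Big\|\sum_{k=0}^{n-1}L^{n-k}\tilde Bh_k\Big\|_\infty=o(1).
$$
\end{lem}

\begin{proof}
The convolution kernel $\Psi$ of $L\tilde B$ lies in $L^2$, and $\widehat\Psi=0$ outside $B(0,2)$. By Lemma \ref{lem-str}, the numbers $c_j=\|L^{j-1}\Psi\|_\rho$ form a sequence in $\ell^\rho$, which does not depend on $\tau$. For any $J$, the norm in question is at most
$$
\sum_{j=1}^nc_j\|h_{n-j}\|_{\rho'}\le o(1)\sum_{j\le J}c_j+O(1)\Big(\sum_{j>J}c_j^\rho\Big)^{1/\rho}.
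$$
Let $\tau\to0$ and then $J\to\infty$.
\end{proof}

\begin{lem}\label{lem-b}
We have $\sup_n\|b_n\|_\infty=o(1)$.
\end{lem}

\begin{proof}
We go through the terms of \eqref{b-dec} and \eqref{sbp}. Since $m\ge a+1$, the inequality \eqref{v-w} with $r=\infty$ and Bernstein's inequality give $\|Pu(n)-w_n\|_\infty\lesssim\alpha+\alpha^{a+1}$.

Next, $\|L^n(\Pi-P)\phi\|_\infty\lesssim\|(\Pi-P)\phi\|_2$. In terms of the original datum, the last norm is at most $4\||\xi|^2\widehat\phi\|_{L^2(2|\xi|\ge\tau^{-1/2})}=o(1)$.

The estimates that led to \eqref{r-bound}, applied to a single index, give
$$
\|r_k\|_{\rho'}+\|F_k-F_{k-1}\|_{\rho'}\lesssim\alpha^a\omega .
$$
Since $\eps=0$, the bounds \eqref{r-bound} hold in $\ell^{\rho'}L^{\rho'}$. So Lemma \ref{lem-weak} applies to the two sums containing these terms.

Finally, $|\xi|^{-1}$ is locally square integrable. Hence, by \eqref{gradF}, for all $j\ge0$,
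$$
\|L^jBF_k\|_\infty\lesssim\int_{|\xi|\le2}|\widehat{F_k}|\,d\xi\lesssim\|\nabla F_k\|_2\lesssim\alpha^{a/2}\omega .
$$
This covers $BF_{n-1}$ and $L^nBF_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-omega} for $\sigma=2$]
Put $f_k'=1_{\{|e_k|\le|w_k|\}}f_k$ and $f_k''=f_k-f_k'$. By \eqref{lip}, $|f'|\lesssim|w|^a|e|$ and $|f''|\lesssim|e|^{a+1}$. Accordingly, $e=e'+e''$ with
$$
e_n'=b_n+\sum_{k<n}L^{n-k}f_k',\qquad e_n''=\sum_{k<n}L^{n-k}f_k'' .
$$
We show by induction that, for a small fixed $\delta>0$ and all small $\tau$,
\begin{equation}\label{ind}
\|e\|_{L^m(I_n)}\le1,\qquad\|e''\|_{\cS(I_n)}\le\delta .
\end{equation}
Assume this for $n-1$. Lemma \ref{lem-boot} gives $\|e\|_{\cS(I_n)}\lesssim\omega$. Hence $\|f'\|_{L^{\rho'}(I_{n-1})}\lesssim\omega$, and $\|f_k'\|_{\rho'}\lesssim\alpha^a\omega$ for $k<n$.

By Proposition \ref{prop-cons} and Lemma \ref{lem-str}, $\|e'\|_{\cS(I_n)}=O(1)$. By Lemmas \ref{lem-weak} and \ref{lem-b}, $\|e'\|_{L^\infty(I_n)}=o(1)$. Since $m>\rho$, it follows that $\|e'\|_{L^m(I_n)}=o(1)$.

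Now $|f''|\lesssim|e'|^{a+1}+|e''|^{a+1}$. So Lemma \ref{lem-str}, \eqref{holder} and \eqref{bern} give
$$
\|e''\|_{\cS(I_n)}\le C\|e'\|_{L^m(I_n)}^a\|e'\|_{\cS(I_n)}+C\|e''\|_{\cS(I_{n-1})}^{a+1}\le o(1)+C\delta^{a+1},
$$
and $\|e\|_{L^m(I_n)}\le o(1)+C\|e''\|_{\cS(I_n)}$. Choosing first $\delta$ and then $\tau$ small, independently of $n$, we obtain \eqref{ind}. Thus Lemma \ref{lem-boot} applies to every $n\le n_*$, which proves \eqref{key}.
\end{proof}

From now on we use the original variables.

\begin{proof}[Proof of Theorem \ref{thm-main}]
We have $\sigma\le s\le2$, and \eqref{hyp} holds for some $M$. Since $\omega_\tau(\phi)\le2\tau^{s/2}\|\phi\|_{H^s}$, Theorem \ref{thm-omega} gives the estimate for $\tau\le\tau_0$, with some $\tau_0>0$. For $\tau>\tau_0$, we use $\cE_T(\tau)\lesssim\|\phi\|_2$. If $s>\sigma$, the condition $\omega_\tau(\phi)\le c_0\tau^{\sigma/2}$ shows that $\tau_0$ depends only on $d,p,s,M$ and $\|\phi\|_{H^s}$.

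For $s<2$, \eqref{little-o} gives $\cE_T(\tau)=o(\tau^{s/2})$. If $0<s<2$, the Fourier support of $Z_\tau$ gives
$$
\|Z_\tau(n\tau)-u(n\tau)\|_{H^s}^2\le C\tau^{-s}\cE_T(\tau)^2+C\sum_{K\ge\tau^{-1/2}}K^{2s}\|P_Ku\|_{\cS([0,T])}^2 .
$$
The right side tends to zero by Corollary \ref{cor-reg}.
\end{proof}

\section{Large time behavior of $Z_\tau$ and scattering}\label{sec-large}

The scheme loses mass whenever $N(\tau)$ creates frequencies outside the support of the cut-off. The next lemma says that such frequencies are always created.

\begin{lem}\label{lem-rigid}
Let $f\in L^2$. If both $f$ and $h=N(\tau)f$ have compactly supported Fourier transforms, then $f=0$.
\end{lem}

\begin{proof}
Suppose not. After a translation, $f(0)\ne0$. Restrict $f$ and $h$ to the $x_1$-axis. The restrictions extend to entire functions of exponential type in one variable, and they tend to zero along the real axis. The entire function $\Phi(z)=f(z)\overline{f(\bar z)}$ equals $|f|^2$ on $\R$, so it is not constant.

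Near $z=0$, the function $\Theta=\Phi^{p/2}$ is holomorphic and $h=fe^{i\lambda\tau\Theta}$. Differentiation gives
$$
\frac{\Theta'}{\Theta}=\frac p2\frac{\Phi'}{\Phi},\qquad
\frac{h'}h-\frac{f'}f=i\lambda\tau\,\frac p2\,\frac{\Phi'}\Phi\,\Theta .
$$
The second identity extends $\Theta$ meromorphically to $\mathbb C$. The first identity then holds everywhere, so $\log|\Theta|-\frac p2\log|\Phi|$ has zero gradient outside a discrete set. Therefore $|\Theta|=|\Phi|^{p/2}$. In particular, $\Theta$ is entire and tends to zero along $\R$, and $h=fe^{i\lambda\tau\Theta}$ on $\mathbb C$.

Thus $f$ and $h$ have the same zeros, counted with multiplicity, and both have order at most one. By Hadamard's factorization theorem, $h/f=e^{c_1+c_2z}$. So $\Theta$ is affine, and since it tends to zero along $\R$, it vanishes. This contradicts $\Theta(0)=|f(0)|^p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-decay}]
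Write $Z_n=Z_\tau(n\tau)$ and $\Omega=\{|\xi|>2\tau^{-1/2}\}$. Since $S(\tau)$ and $N(\tau)$ preserve the $L^2$ norm,
$$
\big\|\widehat{N(\tau)Z_n}\big\|_{L^2(\Omega)}^2\le\|Z_n\|_2^2-\|Z_{n+1}\|_2^2 .
$$
The right side is summable, so the left side tends to zero.

Suppose that $|Z_{n_j}(x_j)|\ge\delta>0$ for some $n_j\to\infty$ and $x_j\in\R^d$. The functions $f_j=Z_{n_j}(\cdot+x_j)$ are bounded in $L^2$, and $\widehat{f_j}=0$ on $\Omega$. By Bernstein's inequality and the Arzel\`a--Ascoli theorem, a subsequence converges to some $f$, weakly in $L^2$ and locally uniformly. Then $|f(0)|\ge\delta$ and $\widehat f=0$ on $\Omega$.

The functions $N(\tau)f_j$ are bounded in $L^2$ and converge locally uniformly to $N(\tau)f$, so they also converge weakly. Hence $\widehat{N(\tau)f}=0$ on $\Omega$. This contradicts Lemma \ref{lem-rigid}.
\end{proof}

We shall use the refined Sobolev inequality \cite[Theorem 2.42]{BCD}: for $1\le q<r<\infty$ and $\nu>0$,
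\begin{equation}\label{refined}
\|f\|_r^r\le C\|f\|_{\dot B^{-\nu}_{\infty,\infty}}^{r-q}\|f\|_{\dot B^\beta_{q,q}}^q,\qquad\beta=\nu\Big(\frac rq-1\Big).
\end{equation}
We take $\nu=\frac2p$. Then $\beta=\sigma$ for $(q,r)=(\rho,m)$, and $\beta=1$ for $(q,r)=(2,p+2)$.

\begin{proof}[Proof of Theorem \ref{thm-iff}]
If $u$ scatters, all the asserted bounds follow from Theorem \ref{thm-omega}, \eqref{little-o} and Corollary \ref{cor-reg}. We prove the converse statements. In each of them, $\cE_\infty(\tau)=o(\tau^{\sigma/2})$.

\smallskip
\noindent\textbf{Step 1.} Let $t\ge1$ and $R\ge4$. The step $\tau=t/\lfloor tR^2/4\rfloor$ lies in $[4R^{-2},8R^{-2}]$, and $t$ is a grid point for it. Since $\widehat{Z_\tau(t)}$ vanishes for $|\xi|>R$,
\begin{equation}\label{tail}
\|\widehat{u(t)}\|_{L^2(|\xi|>R)}\le\sup_{\tau'\le8R^{-2}}\cE_\infty(\tau').
\end{equation}
Also $\|u(t)\|_2\le\|\phi\|_2+\cE_\infty(\tau)$, so $u$ is bounded in $L^2$.

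For a dyadic number $K_0$, put $u_{hi}=\sum_{K>K_0}P_Ku$ and $u_{lo}=u-u_{hi}$. By Bernstein's inequality, $K^{-2/p}\|P_Ku\|_\infty\le CK^\sigma\|P_Ku\|_2$. Hence \eqref{tail} implies
\begin{equation}\label{hi-small}
\delta(K_0):=\sup_{t\ge1}\|u_{hi}(t)\|_{\dot B^{-2/p}_{\infty,\infty}}\to0\qquad\text{as }K_0\to\infty .
\end{equation}

\smallskip
\noindent\textbf{Step 2.} We claim that $u$ is bounded in $H^\sigma$. By continuity, only $t\ge1$ matters. In (2) the bound is assumed. In (1) it follows from \eqref{tail}, whose right side is $O(R^{-s})$ with $s>\sigma$. In (3), the conservation laws of Theorem \ref{thm-A} and \eqref{refined} give
$$
\|\nabla u(t)\|_2^2\le C+C\|u_{lo}(t)\|_{p+2}^{p+2}+C\|u_{hi}(t)\|_{p+2}^{p+2}
\le C_{K_0}+C\delta(K_0)^p\|\nabla u(t)\|_2^2 .
$$
By \eqref{hi-small}, the last term can be absorbed if $K_0$ is large.

\smallskip
\noindent\textbf{Step 3.} Let $J=[t_0,t_1]$ be any interval with $t_0\ge1$ and $\|u\|_{L^m(J)}\le1$. By Step 2, Corollary \ref{cor-reg} applies on $J$ with constants independent of $J$. Thus
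$$
\|u\|_{\cS(J)}^2+\sum_KK^{2\sigma}\|P_Ku\|_{\cS(J)}^2\le C,
$$
and $\|u(t)-u(t')\|_2\le C\tau^{\sigma/2}$ for $t,t'\in J$ with $|t-t'|\le\tau$. Integrating \eqref{refined} in time and using $\rho\ge2$, we obtain
$$
\|u_{hi}\|_{L^m(J)}^m\le C\delta(K_0)^{m-\rho}\sum_KK^{\sigma\rho}\|P_Ku\|_{L^\rho(J)}^\rho\le C\delta(K_0)^{m-\rho}.
$$
Since $m>\rho$, we can fix $K_0$ so that $\|u_{hi}\|_{L^m(J)}\le\frac14$ for every such $J$.

Suppose in addition that $t_0\in\tau\mathbb N$. For $t\in J$, let $n=\lfloor t/\tau\rfloor$, so that $n\tau\in J$. By Bernstein's inequality,
$$
\|u_{lo}(t)\|_\infty\le C\|Z_\tau(n\tau)\|_\infty+CK_0^{d/2}\big(\cE_\infty(\tau)+\tau^{\sigma/2}\big).
$$
Moreover, $\|u_{lo}\|_{L^m(J)}^m\le C\|u_{lo}\|_{L^\infty(J)}^{m-\rho}$. Choose first $\tau$ small and then, by Theorem \ref{thm-decay}, $t_0\in\tau\mathbb N$ large. This makes $\|u_{lo}\|_{L^m(J)}\le\frac14$, independently of $t_1$.

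For this $t_0$, the bound $\|u\|_{L^m([t_0,t_1])}\le1$ therefore implies $\|u\|_{L^m([t_0,t_1])}\le\frac12$. The norm is continuous in $t_1$ and vanishes at $t_1=t_0$, so $\|u\|_{L^m([t_0,\infty))}\le\frac12$. Together with Step 2, this gives $\|u\|_{X(\infty)}<\infty$.
\end{proof}

\end{document}
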